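\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{A Bergman space approach to pseudoconvex neighborhoods of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact section of a holomorphic family of Riemann surfaces has a basis of locally pseudoconvex neighborhoods if and only if it is the logarithmic pole of a plurisubharmonic function. This answers a question of T.~Koike and M.~Takakura for an arbitrary normal bundle. We then make the criterion explicit for a class of fibered sections that includes all complex tori, and we show that the function cannot be taken smooth in general.
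\end{abstract}

\maketitle

\section{Introduction}
This paper determines which compact sections of a holomorphic family of Riemann surfaces have arbitrarily small pseudoconvex neighborhoods. The question was posed by T.~Koike and M.~Takakura \cite[Section 1]{KT}, who answered it when the normal bundle is unitary flat. Here no assumption is made on the normal bundle.

Throughout, $Z$ is a connected compact complex manifold, $p\colon X\to Z$ is a holomorphic submersion with one-dimensional fibers, $s\colon Z\to X$ is a holomorphic section, and $Y:=s(Z)$. We view the normal bundle $N$ of $Y$ as a line bundle on $Z$. We write $Y_\varepsilon$ for the set of points at distance less than $\varepsilon$ from $Y$, in a fixed Hermitian metric.

\begin{maintheorem}[\textbf{pseudoconvex neighborhoods}]\label{thm:A}
There is a neighborhood $U$ of $Y$ in $X$ such that the following are equivalent.
\begin{enumerate}
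\item[(a)] $Y$ has a basis of locally pseudoconvex neighborhoods.
\item[(b)] $Y$ has a locally pseudoconvex neighborhood contained in $U$.
\item[(c)] Some neighborhood of $Y$ carries a plurisubharmonic function with a logarithmic pole along $Y$.
\item[(d)] There is $C\geq 1$ such that for every small $\varepsilon>0$ there is a locally pseudoconvex open set $\Omega_\varepsilon$ with $Y_\varepsilon\subset\Omega_\varepsilon\subset Y_{C\varepsilon}$.
\end{enumerate}
\end{maintheorem}

Condition (c) says that, on a neighborhood of $Y$, the line bundle $\cO(-Y)$ has a metric with locally bounded plurisubharmonic weights (see Definition \ref{def:pole}). The content of the theorem is that a single pseudoconvex neighborhood, with no regularity at its boundary, already produces such a metric.

Two extreme cases were known. If $N^*$ is positive, then (a) holds by Grauert's criterion \cite{Grauert62}. If $N$ is unitary flat, the neighborhoods of $Y$ are the subject of Ueda's theory \cite{Ueda}, and Koike and Takakura proved that (a) holds exactly when $Y$ has a holomorphic tubular neighborhood (Theorem \ref{thm:KT}). For general $N$ they observed that the Bergman kernels of the fibers of a small pseudoconvex neighborhood give a metric on $N^*$ with bounded plurisubharmonic weights. This necessary condition is not sufficient, as Ueda's examples show. Our proof extends their metric from $Y$ to a neighborhood of $Y$, and the existence of such an extension is sufficient.

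The tool is the positivity of families of Bergman spaces, which goes back to F.~Maitani and H.~Yamaguchi \cite{MY} and to B.~Berndtsson \cite{Ber06,Ber09}: the norm of a holomorphic family of linear functionals on these spaces is log-plurisubharmonic. We follow Q.~Guan and X.~Zhou \cite{GZ} in deducing this from the optimal $L^2$ extension theorem.

The main idea lies in the choice of the functionals. Evaluating a fiberwise $1$-form at a point gives the Bergman kernel, which is a metric on the relative canonical bundle and not a function. Instead we \emph{integrate} the form from the section to a nearby point $x$ of the same fiber. The result is a number, which depends holomorphically on $x$ and vanishes to first order along $Y$. The logarithm of the norm of this functional is the function required in (c). A closely related quantity, the harmonic span of a planar Riemann surface, was studied under pseudoconvex variations by S.~Hamano, F.~Maitani and H.~Yamaguchi \cite{HMY} and by Hamano \cite{Hamano}. Their variation formulas concern smooth families of bordered surfaces, whereas our fibers are arbitrary bounded open sets.

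Section \ref{sec:background} collects the definitions and the results that we quote. In Section \ref{sec:lemma} we prove a lemma on dual norms, which is used for both main theorems. Section \ref{sec:reductions} constructs $U$ and reduces a neighborhood in $U$ to a finite number of open sets in Euclidean space. Theorem \ref{thm:A} is proved in Section \ref{sec:main}.

When $N^*$ is positive transversally to a fibration and flat along it, the criterion can be put in terms of holomorphic data.

\begin{maintheorem}[\textbf{fibered normal bundles}]\label{thm:B}
Let $q\colon Z\to B$ be a surjective holomorphic submersion with connected fibers $Z_b$ onto a complex manifold. Assume that
\[
N^*\cong q^*A\otimes L,
\]
where $A\to B$ is a positive line bundle and $L\to Z$ is a unitary flat line bundle. Then $Y$ has a basis of locally pseudoconvex neighborhoods if and only if, for every $b\in B$, the line bundle $\cO(-Y)\otimes p^*L^{-1}$ is holomorphically trivial on some neighborhood of $s(Z_b)$ in $X$.
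\end{maintheorem}

If $B=Z$, the condition is empty and we get the case of a positive conormal bundle. If $B$ is a point, we get the linearization of Koike and Takakura. Theorem \ref{thm:B} is proved in Section \ref{sec:fibered}, and it settles the case in which $Z$ is a complex torus (Corollary \ref{cor:tori}).

Section \ref{sec:remarks} shows that Theorem \ref{thm:A} is sharp in three ways. Even when $N^*$ is globally generated and big, (a) can hold although no small neighborhood of $Y$ has a $C^2$ plurisubharmonic exhaustion (Proposition \ref{prop:example}). Moreover, the implication from (a) to (c) fails for sections of codimension two, and it fails for hypersurfaces that are not sections.

\section{Background and notation}\label{sec:background}
An open subset $\Omega$ of a complex manifold is \emph{locally pseudoconvex} if every boundary point of $\Omega$ has a neighborhood whose intersection with $\Omega$ is Stein. In $\C^n$ this is the same as being pseudoconvex. Open sets need not be connected. We write $\Delta_r$ for the disk of radius $r$ about $0\in\C$.

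\begin{definition}\label{def:pole}
A plurisubharmonic function $u$, defined near $Y$, has a \emph{logarithmic pole} along $Y$ if $u-\log|w|^2$ is locally bounded for every local defining function $w$ of $Y$.
\end{definition}

In this case $\varphi=u-\log|w|^2$ is plurisubharmonic off $Y$ and locally bounded, so it extends plurisubharmonically across $Y$. Declaring the generator $w$ of $\cO(-Y)$ to have squared norm $e^{-\varphi}$ gives a metric with locally bounded plurisubharmonic weights. Conversely, such a metric gives back $u=\log|w|^2+\varphi$.

For a bounded open set $G\subset\C$, let $A^2(G)$ be the Hilbert space of holomorphic functions on $G$ that are square integrable for the area measure $dA$. If $D\subset\C^n\times\C$, we write $D_z:=\{\zeta\mid(z,\zeta)\in D\}$. We use the Ohsawa--Takegoshi theorem with the optimal constant of Z.~B\l ocki and of Guan and Zhou; see also \cite{BL}.

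\begin{theorem}[\cite{Blocki,GZ}]\label{thm:OT}
Let $D\subset\Delta_\rho\times\C$ be a bounded pseudoconvex open set and let $f\in A^2(D_0)$. Then there is a holomorphic function $F$ on $D$ such that $F(0,\cdot)=f$ and
\[
\frac{1}{\pi\rho^2}\int_{\Delta_\rho}\norm{F(\tau,\cdot)}^2_{A^2(D_\tau)}\,dA(\tau)\leq\norm{f}^2_{A^2(D_0)}.
\]
\end{theorem}

If $D$ is disconnected, one applies the usual statement to each component. For Theorem \ref{thm:B} we also need Grauert's base change theorem.

\begin{theorem}[\cite{Grauert60}]\label{thm:basechange}
Let $q\colon M\to B$ be a proper holomorphic submersion and let $E\to M$ be a holomorphic vector bundle. If $\dim H^0(q^{-1}(b),E)$ does not depend on $b$, then $q_*E$ is a holomorphic vector bundle whose fiber at $b$ is $H^0(q^{-1}(b),E)$.
\end{theorem}

A holomorphic section of a unitary flat line bundle on a connected compact manifold is parallel. Indeed, its squared norm is plurisubharmonic, hence constant, so in a parallel frame the section is a holomorphic function of constant modulus. In particular, there is a non-zero section only if the holonomy is trivial.

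For comparison, we state the theorem of Koike and Takakura.

\begin{theorem}[{\cite[Theorem 1.1]{KT}}]\label{thm:KT}
Assume that $N$ is unitary flat. Then $Y$ has a basis of locally pseudoconvex neighborhoods if and only if it has a holomorphic tubular neighborhood.
\end{theorem}

\section{A lemma on dual norms}\label{sec:lemma}
Let $V\subset\C^n$ be a ball and let $D$ be a pseudoconvex open set with
\[
V\times\Delta_r\subset D\subset V\times\Delta_R.
\]
Write $\norm{\cdot}_z$ for the norm of $A^2(D_z)$ and $\norm{\cdot}_{z,*}$ for the dual norm. For $(z,w)\in V\times\Delta_r$ set
\[
\xi_w(f):=\int_0^1f(tw)\,dt,\qquad\varphi(z,w):=\log\norm{\xi_w}_{z,*}^2 .
\]
Since $\xi_0$ is evaluation at $0$, the number $K(z):=e^{\varphi(z,0)}$ is the Bergman kernel of $D_z$ at the origin. Let $k_z\in A^2(D_z)$ be the unique function of least norm with $k_z(0)=1$. Then $\norm{k_z}_z^2=1/K(z)$.

\begin{lemma}\label{lem:dual}
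\leavevmode
\begin{enumerate}
\item[(i)] The function $\varphi$ is plurisubharmonic on $V\times\Delta_r$, and
\begin{equation}\label{eq:bounds}
\frac{1}{\pi R^2}\leq e^{\varphi(z,w)}\leq\frac{1}{\pi(r-|w|)^2}.
\end{equation}
\item[(ii)] If $K$ is constant, then $(z,\zeta)\mapsto k_z(\zeta)$ is holomorphic on $V\times\Delta_r$.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (i) is an instance of Berndtsson's theorem \cite{Ber06,Ber09}, and its proof below is the argument of \cite[Section 3.5]{GZ}. Part (ii) is due to Koike and Takakura \cite[Section 2.1]{KT}. We give both proofs, since the fibers $D_z$ need not vary continuously.
\end{remark}

\begin{proof}
\textbf{Step 1.} Testing $\xi_w$ on $f=1$ gives the lower bound in \eqref{eq:bounds}. For the upper bound, apply the mean value inequality on the disk of radius $r-|w|$ about $tw$, for each $t\in[0,1]$.

\textbf{Step 2.} We show that $\varphi$ is upper semicontinuous. Let $(z_\nu,w_\nu)\to(z,w)$, and choose $f_\nu\in A^2(D_{z_\nu})$ of norm one with $|\xi_{w_\nu}(f_\nu)|^2=e^{\varphi(z_\nu,w_\nu)}$. Since $D$ is open, each compact subset of $D_z$ lies in $D_{z_\nu}$ for large $\nu$. By Montel's theorem, every subsequence of $(f_\nu)$ has a further subsequence that converges locally uniformly on $D_z$. The limit $f$ satisfies $\norm{f}_z\leq1$, and along this subsequence $\xi_{w_\nu}(f_\nu)\to\xi_w(f)$. Hence $\limsup\varphi(z_\nu,w_\nu)\leq\varphi(z,w)$.

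\textbf{Step 3.} Let $\tau\mapsto(z(\tau),w(\tau))$ be an affine map that sends $\overline{\Delta}_\rho$ into $V\times\Delta_r$. Put $\phi(\tau):=\varphi(z(\tau),w(\tau))$, and denote by $M[\,\cdot\,]$ the area mean over $\Delta_\rho$. The open set
\[
D':=\{(\tau,\zeta)\in\Delta_\rho\times\C\mid(z(\tau),\zeta)\in D\}
\]
is bounded and pseudoconvex. Choose $f\in A^2(D_{z(0)})$ of norm one with $|\xi_{w(0)}(f)|^2=e^{\phi(0)}$. Theorem \ref{thm:OT} gives a holomorphic extension $F$ of $f$ to $D'$ with $M[\norm{F_\tau}^2_{z(\tau)}]\leq1$, where $F_\tau:=F(\tau,\cdot)$. The function
\[
g(\tau):=\xi_{w(\tau)}(F_\tau)=\int_0^1F(\tau,tw(\tau))\,dt
\]
is holomorphic on $\Delta_\rho$, and $|g(\tau)|^2\leq e^{\phi(\tau)}\norm{F_\tau}^2_{z(\tau)}$. As $\phi$ is bounded, $g$ is square integrable. By subharmonicity of $\log|g|^2$ and Jensen's inequality,
\[
\phi(0)=\log|g(0)|^2\leq M[\log|g|^2]\leq M[\phi]+\log M\big[\norm{F_\tau}^2_{z(\tau)}\big]\leq M[\phi].
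\]
Together with Step 2, this proves (i).

\textbf{Step 4.} Assume that $K$ is constant. Take $z(\tau)$ and $D'$ as above, and use Theorem \ref{thm:OT} to extend $k_{z(0)}$ to a function $F$ on $D'$. Then $g(\tau):=F(\tau,0)$ is holomorphic, $g(0)=1$, and
\[
1\leq M[|g|^2]\leq K\,M\big[\norm{F_\tau}^2_{z(\tau)}\big]\leq1 .
\]
So $g\equiv1$, and $\norm{F_\tau}_{z(\tau)}^2=1/K$ for almost every $\tau$. The function $\tau\mapsto\norm{F_\tau}_{z(\tau)}^2$ is lower semicontinuous, because it is the supremum of the integrals over compact subsets of the fiber. Hence it is at most $1/K$ everywhere, and uniqueness of the minimizer gives $F_\tau=k_{z(\tau)}$ for every $\tau$. Thus $k_z(\zeta)$ is holomorphic in each variable separately, and (ii) follows from Hartogs' theorem.
\end{proof}

\section{Preliminary reductions for Theorem \ref{thm:A}}\label{sec:reductions}
\paragraph{\textbf{The neighborhood $U$}}
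Since $p$ is a submersion and $Z$ is compact, there are finitely many coordinate balls $V_j'\subset Z$, open sets $U_j\subset X$, and holomorphic functions $w_j$ on $U_j$ such that
\[
(p,w_j)\colon U_j\longrightarrow V_j'\times\Delta_2
\]
is biholomorphic and $Y\cap U_j=\{w_j=0\}$. We can arrange that smaller concentric balls $V_j\Subset V_j'$ still cover $Z$. For $0<\rho\leq1$ let
\[
U(\rho):=\bigcap_j\Big(\big(X\setminus p^{-1}(\overline V_j)\big)\cup\{x\in U_j\mid|w_j(x)|<\rho\}\Big).
\]
This is an open neighborhood of $Y$, and we take $U:=U(1)$.

\smallskip
\paragraph{\textbf{Pseudoconvex sets in the charts}}
Let $\Omega\subset U$ be a locally pseudoconvex neighborhood of $Y$. By the definition of $U$, the set $\Omega\cap p^{-1}(V_j)$ lies in $U_j$ and is identified with an open set $D_j\subset V_j\times\Delta_1$. The closure of $D_j$ lies in the chart $V_j'\times\Delta_2$. There, $D_j$ is the intersection of $\Omega$ with the convex set $V_j\times\C$. Hence $D_j$ is locally pseudoconvex in Euclidean space, and so it is pseudoconvex.

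By compactness there is $r\in(0,1)$ with $V_j\times\Delta_r\subset D_j$ for all $j$. Thus Lemma \ref{lem:dual} applies to each $D_j$, with $R=1$. We call the resulting functions $\varphi_j$.

\smallskip
\paragraph{\textbf{Paths in the fibers}}
Let $W$ be the set of points $x$ that can be joined to $s(p(x))$ by a path in $U(r)\cap p^{-1}(p(x))$. We call such a path \emph{admissible}. In the chart $U_j$, an admissible path can be moved to any nearby fiber by keeping its $w_j$-coordinate, and then prolonged by a short segment. So $W$ is an open neighborhood of $Y$.

If $p(x)\in V_j$, then every admissible path to $x$ lies in the disk $\{|w_j|<r\}$ of the fiber. This disk is contained in $\Omega$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:main}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. We prove (b)$\Rightarrow$(c) in the first two subsections and (c)$\Rightarrow$(d) in the third.

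\subsection{Setup}\label{subsec:setup}
Let $\Omega$ be as in (b), and keep the notation of Section \ref{sec:reductions}. For $z\in Z$ let $\mathcal H_z$ be the Hilbert space of holomorphic $1$-forms $\eta$ on $\Omega_z:=\Omega\cap p^{-1}(z)$ with
\[
\norm{\eta}^2:=\frac{\I}{2}\int_{\Omega_z}\eta\wedge\bar\eta<+\infty .
\]
This space involves no choice of coordinates. For $x\in W$ define a linear functional on $\mathcal H_{p(x)}$ by
\[
\Lambda_x(\eta):=\int_\gamma\eta,
\]
where $\gamma$ is an admissible path from $s(p(x))$ to $x$. All such paths lie in one disk on which $\eta$ is holomorphic, so the integral does not depend on $\gamma$. We set
\[
u(x):=\log\norm{\Lambda_x}_*^2,\qquad x\in W.
\]
By construction, $u$ is a globally defined function on $W$.

\begin{remark}
The fibers $\Omega_z$ can be multiply connected, and forms in $\mathcal H_z$ can have periods. This is why $u$ is defined only on the smaller neighborhood $W$.
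\end{remark}

\subsection{The pole along the section}
Let $x\in W$ have coordinates $(z,w)\in V_j\times\Delta_r$. The map $f\mapsto f\,dw_j$ is an isometry from $A^2((D_j)_z)$ onto $\mathcal H_z$. By Cauchy's theorem we can replace $\gamma$ by the segment from $0$ to $w$, so
\[
\Lambda_x(f\,dw_j)=w\int_0^1f(tw)\,dt=w\,\xi_w(f).
\]
Therefore
\begin{equation}\label{eq:u}
u=\log|w_j|^2+\varphi_j(p,w_j)\qquad\text{on }W\cap p^{-1}(V_j).
\end{equation}
By Lemma \ref{lem:dual}(i), $\varphi_j$ is plurisubharmonic and locally bounded. Hence $u$ is plurisubharmonic on $W$ and has a logarithmic pole along $Y$. This is (c).

\begin{remark}
On $Y$ the weight $\varphi_j$ is the logarithm of the fiberwise Bergman kernel. So the metric on $\cO(-Y)$ defined by \eqref{eq:u} extends the metric on $N^*$ found in \cite[Section 2.2]{KT}.
\end{remark}

\subsection{Sublevel sets and end of the proof}
Let $u$ be any function as in (c). Near $Y$, the modulus of a local defining function is locally comparable to the distance from $Y$. Since $Y$ is compact, there are $\varepsilon_0>0$ and $m>0$ such that $Y_{\varepsilon_0}$ is relatively compact and
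\[
\big|u-\log\dist(\cdot,Y)^2\big|\leq m\qquad\text{on }Y_{\varepsilon_0}\setminus Y.
\]
For $0<\varepsilon<e^{-m}\varepsilon_0/2$ let
\[
\Omega_\varepsilon:=\{x\in Y_{\varepsilon_0}\mid u(x)<\log\varepsilon^2+m\}.
\]
This set is open because $u$ is upper semicontinuous, and $Y_\varepsilon\subset\Omega_\varepsilon\subset Y_{e^m\varepsilon}$. In particular its closure lies in $Y_{\varepsilon_0}$. Near each boundary point, $\Omega_\varepsilon$ is therefore a sublevel set of a plurisubharmonic function on a coordinate ball, and such a set is pseudoconvex. This gives (d) with $C=e^m$, and Theorem \ref{thm:A} is proved.

\section{Koike and Takakura's linearization, in families}\label{sec:fibered}
We now prove Theorem \ref{thm:B}. For necessity, the construction of \cite{KT} linearizes $X$ over each fiber $Z_b$. The linearizing coordinates need not depend holomorphically on $b$, so we have to correct them. For sufficiency, we patch local potentials as in Grauert's treatment of negative normal bundles \cite{Grauert62}.

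\subsection{Preliminary reductions}
Assume that $Y$ has a basis of locally pseudoconvex neighborhoods, and take $\Omega$, $W$, $\mathcal H_z$ and $\Lambda_x$ as in Subsection \ref{subsec:setup}. Fix $b_0\in B$. Choose a ball $B_0$ about $b_0$, a frame $e$ of $A$ on $B_0$, and a holomorphic section $\sigma\colon B_0\to Z$ of $q$.

Cover $Z_{b_0}$ by finitely many coordinate balls $O_\alpha$, each relatively compact in some $V_j\cap q^{-1}(B_0)$. Let $\ell_\alpha$ be a parallel unit frame of $L$ near $\overline O_\alpha$. Multiplying $w_j$ by a nowhere vanishing holomorphic function of $z$, we get a fiber coordinate $w_\alpha$ such that
\[
dw_\alpha=q^*e\otimes\ell_\alpha\qquad\text{along }Y.
\]
Thus $dw_\alpha=t_{\alpha\beta}\,dw_\beta$ along $Y$, where the $t_{\alpha\beta}=\ell_\alpha/\ell_\beta$ are locally constant and of modulus one. Lemma \ref{lem:dual} applies in the coordinates $(z,w_\alpha)$, with new values of $r$ and $R$ that do not depend on $\alpha$.

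Shrink $B_0$ so that the $O_\alpha$ cover $q^{-1}(B_0)$ and $\sigma(B_0)\subset O_1$. By Ehresmann's theorem, $q^{-1}(B_0)$ is diffeomorphic to $B_0\times Z_{b_0}$. Hence $L$ has the same holonomy group on $q^{-1}(B_0)$ as on each $Z_b$, $b\in B_0$. Let $d\in\{1,2,\dots,\infty\}$ be the order of this group. Congruences below are modulo $d$, and they mean equality if $d=\infty$.

\subsection{Linearization over each fiber}
For $z\in O_\alpha$, let $k_{\alpha,z}\in\mathcal H_z$ be the form of least norm that equals $dw_\alpha$ at $s(z)$. Then $k_{\alpha,z}=t_{\alpha\beta}k_{\beta,z}$, so $K(z):=\norm{k_{\alpha,z}}^{-2}$ is a well-defined function on $q^{-1}(B_0)$. By Lemma \ref{lem:dual}(i), $\log K$ is plurisubharmonic. It is therefore constant on each compact fiber $Z_b$. Now apply Lemma \ref{lem:dual}(ii) over coordinate balls of $Z_b$. It shows that
\[
\theta_\alpha(x):=\Lambda_x(k_{\alpha,p(x)})
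\]
is holomorphic near $Y$ on $p^{-1}(Z_b\cap O_\alpha)$, for each fixed $b\in B_0$.

We have $\theta_\alpha=t_{\alpha\beta}\theta_\beta$, so $\theta:=\theta_\alpha\otimes\ell_\alpha^{-1}$ is a well-defined section of $p^*L^{-1}$. By \eqref{eq:bounds}, $\norm{k_{\alpha,z}}^2\leq\pi R^2$. Cauchy's estimates then show that $\theta_\alpha$ is uniformly bounded on a fixed disk in the variable $w_\alpha$, and that
\begin{equation}\label{eq:theta}
\theta_\alpha=w_\alpha+O(w_\alpha^2)
\end{equation}
uniformly in $z$.

By \eqref{eq:theta}, $\theta_1$ can be inverted on the fiber of $p$ over $\sigma(b)$, on a disk whose radius does not depend on $b$. On that fiber we thus have
\[
w_1=\sum_{m\geq1}c_m(b)\,\theta_1^m,\qquad c_1=1,\qquad|c_m(b)|\leq C\delta^{-m},
\]
with $C,\delta>0$ independent of $b$. For $m\equiv1$, let $\ell^{(m)}$ be the parallel section of $L^{m-1}$ on $q^{-1}(B_0)$ that equals $\ell_1^{m-1}$ along $\sigma$. Define
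\[
h:=\sum_{m\geq1,\ m\equiv1}c_m(q\circ p)\;\theta^m\otimes\ell^{(m)} .
\]
The series converges uniformly where $|\theta|\leq\delta/2$. By \eqref{eq:theta}, this region contains a neighborhood of $s(q^{-1}(B_0))$ with fibers of uniform size. There, $h$ is a bounded section of $p^*L^{-1}$, holomorphic on each fiber of $p$. It vanishes on $Y$ and has leading term $w_\alpha\otimes\ell_\alpha^{-1}$.

\subsection{Holomorphic dependence on the base}
Fix $M\geq1$. Let $\mathcal I=\cO(-Y)$ be the ideal sheaf of $Y$, and let $J:=p_*(\mathcal I/\mathcal I^{M+1})$. This is a holomorphic vector bundle on $Z$ with local frame $w_\alpha,\dots,w_\alpha^M$.

Over $Z_b$, the jets of $\theta_\alpha,\dots,\theta_\alpha^M$ form another holomorphic frame, with transition functions $t_{\alpha\beta}^m$. Hence
\[
J|_{Z_b}\cong\bigoplus_{m=1}^ML^m|_{Z_b}.
\]
Holomorphic sections of unitary flat line bundles on $Z_b$ are parallel. So, for $1\leq i\leq\min(M,d)$, evaluation at $\sigma(b)$ in the frame $\ell_1$ maps $H^0(Z_b,J\otimes L^{-i})$ isomorphically onto
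\[
P_{i,b}:=\operatorname{span}\{\theta_1^m\mid1\leq m\leq M,\ m\equiv i\}\subset J_{\sigma(b)} .
\]
The dimension of $P_{i,b}$ does not depend on $b$. By Theorem \ref{thm:basechange}, $q_*(J\otimes L^{-i})$ is a vector bundle on $B_0$, and evaluation identifies it with a holomorphic subbundle $P_i\subset\sigma^*J$ with fibers $P_{i,b}$. We obtain a holomorphic splitting
\[
\sigma^*J=\bigoplus_iP_i .
\]

The jet of $w_1$ is a holomorphic section of $\sigma^*J$. Its component in $P_1$ is therefore holomorphic, and it equals $\sum_{m\leq M,\ m\equiv1}c_m\theta_1^m$. This component corresponds to a holomorphic section of $J\otimes L^{-1}$ on $q^{-1}(B_0)$. By the definition of $h$, that section is the $M$-jet of $h$.

Since $M$ is arbitrary, all Taylor coefficients of $h$ in $w_\alpha$ are holomorphic in $z$. As $h$ is bounded on disks of uniform radius, its Taylor series converges uniformly on smaller disks. Thus $h$ is holomorphic. Its leading term does not vanish, so $h$ generates $\cO(-Y)\otimes p^*L^{-1}$ near $s(Z_{b_0})$. This proves necessity.

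\subsection{End of the proof}
Conversely, assume the triviality condition of Theorem \ref{thm:B}. Since $q$ is proper and $B$ is compact, there are finitely many balls $B_\beta$ covering $B$ and generators $h_\beta$ of $\cO(-Y)\otimes p^*L^{-1}$ defined near $s(q^{-1}(\overline B_\beta))$. The leading term of $h_\beta$ is a nowhere vanishing section of $q^*A$. The fibers of $q$ are compact and connected, so this section is $q^*e_\beta$ for a frame $e_\beta$ of $A$.

Fix a metric of positive curvature on $A$, so that the functions $a_\beta:=-\log|e_\beta|^2$ are strictly plurisubharmonic. Let $(\chi_\beta)$ be a partition of unity subordinate to $(B_\beta)$. Near $Y$ set
\[
v:=\sum_\beta(\chi_\beta\circ q\circ p)\,\big(\log|h_\beta|^2+a_\beta\circ q\circ p\big),
\]
where $|h_\beta|$ is the norm of $h_\beta$ as a section of the unitary flat bundle $p^*L^{-1}$.

Fix a point of $Y$ lying over $B_\beta$. Let $b$ denote local coordinates on $B$, and let $h$ be the function that represents $h_\beta$ in a parallel unit frame. For every index $\gamma$ that contributes near this point, expand
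\[
h_\gamma/h_\beta=\sum_{m\geq0}g_m\,h_\beta^m .
\]
Here $g_m$ is a holomorphic section of $L^m$ on the preimage under $q$ of an open subset of $B$, and $g_0=q^*(e_\gamma/e_\beta)$. Each $g_m$ is parallel along the fibers of $q$. So, locally, $h_\gamma/h_\beta$ is a nowhere vanishing holomorphic function of $(b,h)$ alone. It follows that
\[
v=\log|h|^2+\psi(b,h),\qquad\psi\text{ smooth},\qquad\psi(b,0)=a_\beta(b).
\]

At $h=0$, the Levi form of $|h|^2e^\psi$ is $e^{\psi}|dh|^2$, and the Levi form of $\psi$ is positive definite in the directions of $b$. Hence, for large $\lambda$, the function $\psi+\lambda|h|^2e^\psi$ is strictly plurisubharmonic in $(b,h)$ near the given point. By compactness of $Y$, a single $\lambda$ works everywhere. Then $v+\lambda e^v$ is plurisubharmonic near $Y$ and has a logarithmic pole along $Y$. Theorem \ref{thm:A} gives the basis of neighborhoods, and Theorem \ref{thm:B} is proved.

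\begin{corollary}\label{cor:tori}
Let $Z$ be a compact complex torus, and let $H$ be the translation-invariant $(1,1)$-form that represents $c_1(N^*)$. If $H$ is not semipositive, then $Y$ has no basis of locally pseudoconvex neighborhoods. If $H$ is semipositive, then $N^*\cong q^*A\otimes L$, where $q$ is the quotient by the subtorus tangent to $\ker H$, the bundle $A$ is positive, and $L$ is unitary flat. In that case Theorem \ref{thm:B} decides whether such a basis exists.
\end{corollary}

\begin{proof}
If a basis exists, then $c_1(N^*)$ contains a positive current by Theorem \ref{thm:A}. Averaging over translations shows that $H\geq0$.

Now let $H\geq0$. Since $H$ is an integral class, $\ker H$ is tangent to a complex subtorus, and $H$ descends to a positive integral form on the quotient. By the Appell--Humbert theorem \cite[Chapter 2]{BiLa}, this form is the curvature form of a line bundle $A$, and $L:=N^*\otimes q^*A^{-1}$ is unitary flat.
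\end{proof}

\section{Remarks on regularity and on higher codimension}\label{sec:remarks}
One might hope to strengthen Theorem \ref{thm:A} by asking for a smooth function, or for holomorphically convex neighborhoods when $N^*$ is globally generated. Neither is possible. The following example is a three-dimensional variant of Serre's ruled surface (see \cite{Ueda}).

\begin{proposition}\label{prop:example}
There is a $\PP_1$-bundle $p\colon X\to Z$ over a projective surface, with a section $Y$, such that $N^*$ is globally generated and big, $Y$ has a basis of locally pseudoconvex neighborhoods, and no sufficiently small neighborhood of $Y$ has a $C^2$ plurisubharmonic exhaustion. Moreover, no plurisubharmonic function with a logarithmic pole along $Y$ is $C^2$ off $Y$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $S$ be a compact Riemann surface of genus at least two, with local coordinate $c$. Since $H^1(S,K_S)\neq0$, there is a non-split extension
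\[
0\longrightarrow\cO_S\longrightarrow E\longrightarrow K_S^{-1}\longrightarrow0 .
\]
It has local fiber coordinates $(\zeta_j,t_j)$ with $t_j=g_{jk}t_k$ and $\zeta_j=\zeta_k+a_{jk}t_k$. Let $P\to S$ be the bundle of lines in $E\oplus\cO_S$, with homogeneous coordinates $[\zeta:t:\tau]$, and let $\Gamma:=\{t=\tau=0\}$. Near $\Gamma$ we use the coordinates $x_j=t_j/\zeta_j$ and $w_j=\tau/\zeta_j$, which satisfy
\begin{equation}\label{eq:transition}
x_j=\frac{g_{jk}x_k}{1+a_{jk}x_k},\qquad w_j=\frac{w_k}{1+a_{jk}x_k}.
\end{equation}

Let $X$ be the blow-up of $P$ along $\Gamma$, and let $Y$ be the exceptional divisor. The projection $[\zeta:t:\tau]\mapsto[t:\tau]$ makes $X$ a $\PP_1$-bundle over the bundle $Z$ of lines in $K_S^{-1}\oplus\cO_S$, and $Y$ is a section. The normal bundle $N$ is the tautological bundle of $Z$. So $N^*$ is globally generated, because $K_S\oplus\cO_S$ is, and $N^*$ is big, because its self-intersection is $\deg K_S>0$.

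\textbf{Step 2.} We construct a function with a logarithmic pole. A smooth splitting of $E$ gives smooth functions $b_j$ on the charts of $S$ such that $\zeta_j+b_jt_j$ does not depend on $j$. Choose strictly subharmonic weights $\psi_j$ such that $|t_j|^2e^{\psi_j}$ does not depend on $j$; this is possible because $\deg K_S>0$. Put $\beta_j:=-\log|1+b_jx_j|^2$. Then
\[
\rho_0:=\log|x_j|^2+\psi_j+\beta_j\qquad\text{and}\qquad\log|w_j|^2+\beta_j
\]
are globally defined near $\Gamma$. For large $\lambda$ we have
\[
\rho:=\rho_0+\lambda e^{\rho_0}=\log|x_j|^2+\alpha_j(c,x_j),
\]
where $\alpha_j$ is smooth and strictly plurisubharmonic in $(c,x_j)$ near $x_j=0$. In particular $\rho$ is plurisubharmonic near $\Gamma$.

We drop the index $j$. For $x\neq0$,
\[
\I\ddbar e^{\rho/2}=e^{\rho/2}\Big(\tfrac12\I\ddbar\alpha+\tfrac14\I\,\partial\rho\wedge\bar\partial\rho\Big),\qquad\partial\rho=\frac{dx}{x}+\partial\alpha .
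\]
The form $\I\,\partial\alpha\wedge\bar\partial\alpha$ is bounded by a multiple of $\I\ddbar\alpha$, and $e^{\rho/2}$ is comparable to $|x|$. So, for small $x\neq0$, the Levi form of $e^{\rho/2}$ dominates a positive multiple of
\[
Q:=|x|\,|dc|^2+|x|^{-1}|dx|^2 .
\]
On the other hand, $\beta$ is smooth and vanishes on $\{x=0\}$. Its Levi form is therefore $O(|x||dc|^2+|dc||dx|+|dx|^2)$, which is $O(Q)$.

Thus, for large $\mu$, the function $\beta+\mu e^{\rho/2}$ is plurisubharmonic for small $x\neq0$. Being continuous, it is plurisubharmonic across $\{x=0\}$ as well. It follows that
\[
u:=\max\big(\rho,\ \log|w|^2+\beta+\mu e^{\rho/2}\big)
\]
is plurisubharmonic near $\Gamma$ and equals $\log(|x|^2+|w|^2)+O(1)$. Its pull-back to $X$ has a logarithmic pole along $Y$. By Theorem \ref{thm:A}, $Y$ has a basis of locally pseudoconvex neighborhoods.

\textbf{Step 3.} By \eqref{eq:transition}, $w$ is a global function on the surface $\{x=0\}$. For $a\in\C^*$, consider the compact curve $\Gamma_a:=\{x=0,\ w=a\}\subset X\setminus Y$. As $a\to0$, these curves converge to a curve $\Gamma_0\subset Y$.

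Let $v$ be a $C^2$ plurisubharmonic function near $\Gamma_a$, with $a\neq0$. Then $v$ is constant on $\Gamma_a$, so its Levi form vanishes on the tangent line of $\Gamma_a$. By semipositivity, this line lies in the kernel of the Levi form. Hence the derivatives $v_{x_j}$ and $v_{w_j}$ are holomorphic in $c$ along $\Gamma_a$. By \eqref{eq:transition}, on $\Gamma_a$ they satisfy
\[
v_{w_k}=v_{w_j},\qquad v_{x_k}=g_{jk}v_{x_j}-a\,a_{jk}\,v_{w_j}.
\]
So $v_w$ is a constant $\kappa$ on $\Gamma_a$. If $\kappa\neq0$, then $\zeta_j-(a\kappa)^{-1}v_{x_j}t_j$ does not depend on $j$, and it splits $E$ holomorphically. This is impossible, so $v_w=0$ on $\Gamma_a$.

Suppose that $v$ is plurisubharmonic near $Y$ and $C^2$ off $Y$. Then $v$ takes the same finite value on all the curves $\Gamma_a$ with $a\neq0$ small. So $v$ has no logarithmic pole along $Y$.

Suppose finally that $v$ is a $C^2$ plurisubharmonic exhaustion of a neighborhood $\Omega$ of $Y$. Let $T$ be the component of $0$ in the open set $\{a\in\C\mid\Gamma_a\subset\Omega\}$. By the above and by continuity, $v$ is constant on $\bigcup_{a\in T}\Gamma_a$. Since $v$ is an exhaustion, $T$ is also closed in $\C$. Hence $T=\C$ and $\Omega\supset\Gamma_1$, which fails when $\Omega$ is small.
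\end{proof}

A holomorphically convex manifold has a smooth plurisubharmonic exhaustion. So no small neighborhood of $Y$ in this example is holomorphically convex, although $Y$ has a basis of locally pseudoconvex ones.

We conclude with the two hypotheses of Theorem \ref{thm:A}, namely that $Y$ has codimension one and that it is a section. H.~Laufer \cite{Laufer} constructed a threefold $M$ with a submersion onto $\PP_1$ and a section $\Gamma$ that can be contracted to a point and has normal bundle $\cO(1)\oplus\cO(-3)$. Being contractible, $\Gamma$ has a basis of pseudoconvex neighborhoods. So does the exceptional divisor $Y'$ of the blow-up $M'\to M$ along $\Gamma$.

The subbundle $\cO(1)$ of the normal bundle of $\Gamma$ defines a curve in $Y'$ on which $\cO(-Y')$ has degree $-1$. A metric with locally bounded plurisubharmonic weights would restrict to this curve and force the degree to be non-negative. Hence no plurisubharmonic function has a logarithmic pole along $Y'$. It follows that there is also no plurisubharmonic function near $\Gamma$ of the form $\log\dist(\cdot,\Gamma)^2+O(1)$, since its pull-back would have such a pole. Thus (a) does not imply (c) for the codimension two section $\Gamma\subset M$, nor for the hypersurface $Y'\subset M'$.

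\end{document}
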